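# The 3–4–5 triangle and the isodiametric inequality in Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigot proved that balls do not maximize volume among sets of given diameter in a non-abelian Carnot group, for three classes of distances. For the $d_\infty$-distances and the gauge distance we give one explicit counterexample: a ball of radius 3 together with a ball of radius 1, with centres at distance 4. It is verified by the triangle inequality and $3^k+4^k\le 5^k$. The same set with other radii handles Carnot–Carathéodory distances and every homogeneous distance with convex balls. We also give a short self-contained proof that Rigot's hypothesis on geodesics always holds.

## 1. Introduction

### Setting

Let $G$ be a Carnot group of step $k\ge2$, with identity $o$, Lie algebra $V_1\oplus\dots\oplus V_k$, dilations $\delta_\lambda$ and homogeneous dimension $Q=\sum_j j\dim V_j$. A distance $d$ on $G$ is *homogeneous* if it is left invariant, induces the topology of $G$, and satisfies $d(\delta_\lambda x,\delta_\lambda y)=\lambda d(x,y)$. Write $\|y\|=d(o,y)$, and let $B(x,r)$ be the open ball.

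For $y=\exp(Y_1+\dots+Y_k)$ with $Y_j\in V_j$, the standard examples are as follows.

* A **$d_\infty$-distance** is given by $\|y\|=\max_j c_j|Y_j|^{1/j}$. Here $|\cdot|$ is Euclidean and the $c_j>0$ are any constants for which the triangle inequality holds.
* The **gauge distance** on an $H$-type group, where $k=2$, is given by $\|y\|=(|Y_1|^4+16|Y_2|^2)^{1/4}$.
* A **Carnot–Carathéodory (CC) distance** is the infimum of the lengths of horizontal curves, measured with a Euclidean norm $|\cdot|$ on $V_1$.

A ball of radius $r$ has diameter $2r$, because $d(e^{-X},e^X)=\|\delta_2e^X\|=2\|e^X\|$ for $X\in V_1$. Normalize Haar measure $\mu$ so that balls of radius $r$ have measure $(2r)^Q$. Balls are *isodiametric* if they maximize $\mu(A)/(\operatorname{diam}A)^Q$. This property does not depend on the choice of Haar measure.

The spherical Hausdorff measure $\mathcal S^Q$ is the Haar measure defined by the sums $\sum_i(\operatorname{diam}B_i)^Q$ over covers by small balls. The *sharp isodiametric inequality* is
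$$\mathcal S^Q(A)\le(\operatorname{diam}A)^Q\qquad\text{for all }A\subset G.\tag{SII}$$
Each covering sum equals $\sum_i\mu(B_i)$, so $\mathcal S^Q\ge\mu$. Thus a single open set $A$ with $\mu(A)>(\operatorname{diam}A)^Q$ shows both that balls are not isodiametric and that (SII) fails.

### Known results

**Rigot's theorem** [9, Theorems 3.4–3.6]. *Balls are not isodiametric, and (SII) fails, for:*

* (a) *every $d_\infty$-distance;*
* (b) *the gauge distance on every $H$-type group;*
* (c) *every CC distance satisfying the condition* $(\mathcal C)$: *some non-constant shortest curve has no proper extension beyond its endpoint that is still shortest.*

Rigot first proves a perturbation lemma, by compactness and continuity: a compact set can be enlarged without increasing its diameter if some boundary point has no diametral partner. She then finds such a point in each case.

Julia and Merlo [5, §5] give an explicit enlargement of the $d_\infty$-ball when the constants $c_j$ are sufficiently small. They ask whether balls fail to be isodiametric for every homogeneous distance. They also present a convexity argument of Metelichenko for the commutative parabolic plane [5, §4]. Isodiametric sets in Heisenberg groups are studied in [7].

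Ghezzi and Jean [1, Proposition 3.12] verified $(\mathcal C)$ under an assumption on abnormal minimizers. Hakavuori and Le Donne [3, Proposition 6.1] proved that it always holds, even for strictly convex norms on $V_1$. Together with (c), this is the best result I know for CC distances. Their proof uses the non-minimality of corners [2] and the theorem that a geodesic has a line among its tangents at *every* point [3, 8].

### What is new

**Theorem 1.** *In cases (a) and (b), take any $z\in\exp V_k$ with $\|z\|=4$. Then*
$$A=B(o,3)\cup B(z^{-1},1)$$
*has diameter $6$, and $\mu(A)=(1+3^{-Q})(\operatorname{diam}A)^Q$.*

One argument covers both cases and all admissible constants $c_j$. It uses no perturbation lemma, compactness, continuity or covering theorem, and the gain depends only on $Q$. The idea of adding a ball in a central direction is Rigot's. The simplification is to place that ball outside the first one, with fixed radii.

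**Theorem 2.** *Balls are not isodiametric, and (SII) fails, for:*

* (i) *every CC distance, including those defined by a strictly convex norm on $V_1$;*
* (ii) *every homogeneous distance whose closed unit ball is convex in exponential coordinates.*

Statement (i) is known from [9] and [3], but the proof here does not need the theorem on tangent lines. A central loop can be inserted anywhere along a curve, so it is enough to work at Lebesgue points of the velocity.

I have not found statement (ii) in the literature. It contains (a) and (b), and also covers the Hebisch–Sikora distances [4], whose unit balls are Euclidean balls. The question of Julia and Merlo for arbitrary homogeneous distances is not settled here.

Sections 2 and 3 prove Rigot's theorem in full. Sections 4 and 5 prove the stronger Theorem 2.

## 2. Proof of Theorem 1

In both cases $\|y\|^k$ is an ordinary vector-space norm of a pair $(f,Y_k)\in\mathbb R\times V_k$, where $f$ depends only on $Y_1,\dots,Y_{k-1}$:

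* in case (a) it is $\max(|f|,c_k^k|Y_k|)$, with $f=\max_{j<k}c_j^k|Y_j|^{k/j}$;
* in case (b) it is $(f^2+16|Y_2|^2)^{1/2}$, with $f=|Y_1|^2$.

Since $V_k$ is central, multiplication by $z$ adds $(0,\log z)$ to this pair. So for $y\in B(o,3)$ the triangle inequality gives
$$d(z^{-1},y)^k=\|zy\|^k\le\|z\|^k+\|y\|^k\le4^k+3^k\le5^k.$$
Every point of $B(z^{-1},1)$ is therefore within $1+5=6$ of every point of $B(o,3)$. Hence $\operatorname{diam}A=6$.

The two open balls are disjoint, since their centres are at distance $4=3+1$. Hence $\mu(A)=6^Q+2^Q$. ∎

## 3. Other radii, and case (c)

Suppose a homogeneous distance has the following property:
$$\text{there is }z\text{ with }\|z\|=1\text{ such that }\|zy\|<2\text{ whenever }\|y\|\le1.\tag{$*$}$$
Closed balls are compact, so $\max_{\|y\|\le1}\|zy\|=2-3\varepsilon$ for some $\varepsilon\in(0,\frac13]$. The balls $B(o,1-\varepsilon)$ and $B(z^{-1},\varepsilon)$ are disjoint. A point of one and a point of the other are at distance at most $(2-3\varepsilon)+\varepsilon$. Their union $A$ thus satisfies
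$$\operatorname{diam}A=2-2\varepsilon,\qquad \mu(A)=(2-2\varepsilon)^Q+(2\varepsilon)^Q.$$
So $(*)$ implies that balls are not isodiametric and that (SII) fails.

Now assume $(\mathcal C)$. After a translation and a dilation, the non-extendable curve runs from $o$ to a point $z$ with $\|z\|=1$. As in [9], given $y\ne o$, follow it by a shortest curve from $z$ to $zy$. The resulting curve is not shortest, so $\|zy\|<1+\|y\|$. This gives $(*)$ and proves (c). ∎

## 4. Convex balls: proof of Theorem 2(ii)

Take $z\in\exp V_k$ with $\|z\|=1$, and let $\|y\|\le1$. Since $z$ is central,
$$\log(zy)=\tfrac12\log(z^2)+\tfrac12\log(y^2).$$
The ball $K=\{\|\cdot\|\le2\}$ is convex in exponential coordinates, because dilations are linear in these coordinates. It contains $y^2$. It contains $z^2$ in its interior, since $\|z^2\|=2^{1/k}<2$.

Therefore their midpoint $zy$ is interior to $K$. So $\delta_\lambda(zy)\in K$ for some $\lambda>1$, which gives $\|zy\|<2$. Thus $(*)$ holds. ∎

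## 5. All CC distances: proof of Theorem 2(i)

Let $d$ be the CC distance of a strictly convex norm $|\cdot|$ on $V_1$. We use the standard fact that any two points are joined by a shortest horizontal curve of unit speed. Velocities are identified with elements of $V_1$ by left translation.

The following lemma is the theorem on corners of [2, Theorem 3.1]. We include a condensed form of its proof, whose correction step goes back to [6].

**Lemma 3.** *If $X\neq Y$ are unit vectors in $V_1$, then $\|e^Xe^Y\|<2$.*

*Proof.* The Lie algebra generated by $X$ and $Y$ has layers $W_1=\operatorname{span}(X,Y)$ and $W_{j+1}=[X,W_j]+[Y,W_j]$. The subgroups $H_j=\exp(W_j\oplus W_{j+1}\oplus\cdots)$ are normal in $H_1$ and invariant under dilations. We show by induction on $j$ that there is $g\in H_1$ with
$$\|g\|<2\qquad\text{and}\qquad g\equiv e^Xe^Y \pmod{H_{j+1}}.$$
The case $j=k$ is the lemma. For $j=1$, take $g=e^{X+Y}$; strict convexity gives $\|g\|\le|X+Y|<2$.

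Suppose $g$ works for $j$. We compute in $H_1/H_{j+2}$, where $\exp W_{j+1}$ is central. There are $U,U'\in W_j$ with
$$g\equiv e^Xe^Ye^{[X,U]+[Y,U']}.$$
For $t>0$ we have $e^{U/t}e^{tX}e^{-U/t}\equiv e^{tX}e^{-[X,U]}$, and likewise for $Y$ and $U'$. Hence
$$g_t:=\big(e^{U/t}e^{tX}e^{-U/t}\big)\,g\,\big(e^{U'/t}e^{tY}e^{-U'/t}\big)\equiv e^{(t+1)X}e^{(t+1)Y}.$$
As $t\to\infty$, we have $\|g_t\|\le2t+\|g\|+o(1)$, which is eventually less than $2(t+1)$. For such $t$, the element $\delta_{1/(t+1)}g_t$ works for $j+1$. ∎

**Proposition 4.** *If $z\in\exp V_k$ and $y\in G$ are both different from $o$, then $\|zy\|<\|z\|+\|y\|$.*

*Proof.* Let $\alpha$ and $\beta$ be unit-speed shortest curves from $o$ to $z$ and from $o$ to $y$, with velocities $u$ and $v$. Choose a Lebesgue point $t\in(0,\|y\|)$ of $v$ at which $X=v(t)$ is a unit vector.

The integral of $u$ is the $V_1$-component of $\log z$, which is $0$. So $u$ is not almost everywhere equal to $X$. Choose a Lebesgue point $s\in(0,\|z\|)$ of $u$ at which $Y=u(s)$ is a unit vector different from $X$.

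For small $h>0$, put
$$p_h=\beta(t-h)^{-1}\beta(t),\qquad q_h=\alpha(s)^{-1}\alpha(s+h).$$
The point $\delta_{1/h}q_h$ is the endpoint of the horizontal curve from $o$ with velocity $\tau\mapsto u(s+h\tau)$, $0\le\tau\le1$. These velocities converge to the constant $Y$ in $L^1$. By continuous dependence for ordinary differential equations, $\delta_{1/h}q_h\to e^Y$. In the same way $\delta_{1/h}p_h\to e^X$. Lemma 3 then gives $\|p_hq_h\|<2h$ for small $h$.

Because $z$ is central,
$$zy=\beta(t-h)\cdot(p_hq_h)\cdot\big(\alpha(s+h)^{-1}z\big)\cdot\alpha(s)\cdot\big(\beta(t)^{-1}y\big).$$
Indeed, the right side collapses to $\beta(t)\,\alpha(s)^{-1}z\,\alpha(s)\,\beta(t)^{-1}y$. Adding the norms of the five factors gives
$$\|zy\|<(t-h)+2h+(\|z\|-s-h)+s+(\|y\|-t)=\|z\|+\|y\|.\qquad∎$$

Taking $\|z\|=1$ gives $(*)$, and Theorem 2(i) follows from Section 3. Proposition 4 also shows that no shortest curve from $o$ to a point of $\exp V_k\setminus\{o\}$ remains shortest when extended. Thus $(\mathcal C)$ always holds.

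## References

1. R. Ghezzi and F. Jean, *On measures in sub-Riemannian geometry*, arXiv:1702.00241.
2. E. Hakavuori and E. Le Donne, *Non-minimality of corners in subriemannian geometry*, Invent. Math. 206 (2016), 693–704; arXiv:1509.05578.
3. E. Hakavuori and E. Le Donne, *Blowups and blowdowns of geodesics in Carnot groups*, J. Differential Geom. 123 (2023); arXiv:1806.09375.
4. W. Hebisch and A. Sikora, *A smooth subadditive homogeneous norm on a homogeneous group*, Studia Math. 96 (1990), 231–236.
5. A. Julia and A. Merlo, *On sets with unit Hausdorff density in homogeneous groups*, Forum Math. Sigma 11 (2023); arXiv:2203.16471.
6. G. P. Leonardi and R. Monti, *End-point equations and regularity of sub-Riemannian geodesics*, Geom. Funct. Anal. 18 (2008), 552–582.
7. G. P. Leonardi, S. Rigot and D. Vittone, *Isodiametric sets in the Heisenberg group*, Rev. Mat. Iberoam. 28 (2012), 999–1024.
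8. R. Monti, A. Pigati and D. Vittone, *Existence of tangent lines to Carnot–Carathéodory geodesics*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1609.07261.
9. S. Rigot, *Isodiametric inequality in Carnot groups*, Ann. Acad. Sci. Fenn. Math. 36 (2011), 245–260; arXiv:1004.1369.

Statement and section numbers refer to the arXiv versions.
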